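\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\begin{document}

\title{Causality and stability of relativistic spin hydrodynamics at finite spin density: Exact conditions for all wave vectors and an instability of tilted backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when minimal causal spin hydrodynamics with a conserved spin tensor is stable and causal around an equilibrium of finite spin density. The conditions known so far are necessary ones, obtained at small and large wave vector along two axes. When the electriclike and magneticlike spin densities are parallel, we derive a matrix inequality that is necessary and sufficient for all wave vectors and directions, for any equation of state obeying the first law. It also implies stability in every Lorentz frame. For a linear spin equation of state it confines the spin density to an explicit ellipse. The assumption of parallel densities cannot be removed. Lorentz covariance couples the fluid velocity to the spin chemical potential, and for a generic equation of state an arbitrarily small tilt then produces modes whose growth rate increases linearly with the wave number. This can occur at arbitrarily weak polarization, however long the relaxation times are. The instability is absent in a relaxation theory built on divergence-type ideal currents.
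\end{abstract}

\maketitle

\section{Introduction}

The quark-gluon plasma formed in heavy-ion collisions expands collectively, and relativistic hydrodynamics accounts well for its flow \cite{Heinz}. In noncentral collisions it also carries a large angular momentum, part of which polarizes its constituents \cite{Liang}. The measured polarization of $\Lambda$ hyperons \cite{STAR1} and spin alignment of vector mesons \cite{STAR2} have made the transport of spin a central question.

Spin hydrodynamics addresses this question by evolving the spin density together with energy and momentum. It has been constructed from kinetic theory \cite{FFJS}, from entropy-current analyses \cite{Hattori,She,Dey}, and recently from Poisson brackets \cite{LiuHuang}. If the energy-momentum tensor is symmetric, spin is conserved separately, and a fluid at rest can remain polarized \cite{She,Dey}.

Any such theory must be stable and causal \cite{HL83,HL85}. Most tests have used unpolarized backgrounds \cite{Sarwar,Xie,Ren,Lu2}. They show that conditions derived at small and large wave vector can miss instabilities at intermediate wavelengths \cite{Xie}, and that the electriclike and magneticlike spin susceptibilities must have opposite signs \cite{Daher}. Nonlinear causality is known for a nondissipative spin fluid of divergence type \cite{Abboud}, and has been analyzed in detail for Israel-Stewart fluids without spin \cite{Cordeiro}. Lu, Zhong, and Feng \cite{Lu} studied the dissipative theory at finite spin density. They took $S^{0z},S^{xy}\neq0$, obtained asymptotic conditions for propagation along $x$ and $z$, and left finite wave vectors and moving backgrounds open.

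In this work we settle both questions, for all directions of propagation. The answer is Eq.~\eqref{main}, which becomes Eq.~\eqref{ellipse} for the equation of state of Ref.~\cite{Lu}. We then show that the result does not extend to general spin backgrounds: tilting the electriclike density away from the magneticlike one generically makes the initial-value problem ill posed.

Energy estimates for Israel-Stewart theory go back to Refs.~\cite{HL83,Olson}, and were recast in terms of an information current in Ref.~\cite{GAH}. For fluids with several scalar charges they yield matrix inequalities \cite{Almaalol,GS}. The one found for inviscid fluids by Gavassino and Shokri \cite{GS} is the closest precedent of Eq.~\eqref{main}. These results do not apply directly here. The spin density changes under boosts, which adds terms that are absent in Ref.~\cite{Lu} and that spoil the symmetry used in the energy estimate. Controlling these terms is the main task below.

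Section~\ref{sec2} derives the linearized equations and solves the problem for aligned backgrounds. Section~\ref{sec3} treats tilted backgrounds, and Sec.~\ref{sec4} summarizes.

The metric has signature $(+,-,-,-)$, with $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$ and $\nabla^\mu=\Delta^{\mu\nu}\partial_\nu$. Square brackets antisymmetrize with weight $1/2$. Angular brackets select the symmetric, traceless part orthogonal to $u^\mu$. Inequalities between symmetric matrices are meant as inequalities between quadratic forms.

\section{Linear mode analysis for aligned spin density backgrounds}\label{sec2}

\subsection{Minimal causal spin hydrodynamics}

We use the theory of Ref.~\cite{Lu}, in the Landau frame and without a charge current. The conserved tensors are
\begin{align}
T^{\mu\nu}&=eu^\mu u^\nu-(p+\Pi)\Delta^{\mu\nu}+\pi^{\mu\nu},\notag\\
\Sigma^{\alpha\mu\nu}&=u^\alpha S^{\mu\nu}+2\Delta^{\alpha[\mu}u^{\nu]}\Sigma_1+2\Sigma_2^{\alpha[\mu}u^{\nu]}+2\Sigma_3^{\alpha[\mu}u^{\nu]}+\Sigma_4^{\alpha\mu\nu}.
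\end{align}
Let $\beta=1/T$ and $\Omega^{\mu\nu}=\beta\omega^{\mu\nu}$, where $\omega^{\mu\nu}$ is the spin chemical potential. The dissipative currents are orthogonal to $u^\mu$ and relax according to
\begin{align}
\tau_\Pi\dot\Pi+\Pi&=-\zeta\,\partial_\mu u^\mu, &
\tau_\pi\dot\pi^{\mu\nu}+\pi^{\mu\nu}&=2\eta\,\partial^{\langle\mu}u^{\nu\rangle},\notag\\
\tau_1\dot\Sigma_1+\Sigma_1&=-\chi_1u^\rho\nabla^\mu\Omega_{\mu\rho}, &
\tau_2\dot\Sigma_2^{\mu\nu}+\Sigma_2^{\mu\nu}&=-2\chi_2u_\rho\partial^{\langle\mu}\Omega^{\nu\rangle\rho},\notag\\
\tau_3\dot\Sigma_3^{\mu\nu}+\Sigma_3^{\mu\nu}&=-2\chi_3u_\rho\Delta^\mu_\alpha\Delta^\nu_\gamma\partial^{[\alpha}\Omega^{\gamma]\rho}, &
\tau_4\dot\Sigma_4^{\alpha\mu\nu}+\Sigma_4^{\alpha\mu\nu}&=\chi_4\Delta^\mu_\rho\Delta^\nu_\gamma\nabla^\alpha\Omega^{\rho\gamma}.
\end{align}
A dot is the projected comoving derivative, and $\chi_3$ is normalized as in the linearized equations of Ref.~\cite{Lu}. All transport coefficients and relaxation times are positive, smooth functions of the state. The temperature $T$, the entropy density $s$, and the enthalpy density $w=e+p$ are positive.

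In the local rest frame we collect the spin variables into six-vectors $q=(\bm E,\bm B)$ and $y=(\bm y_E,\bm y_B)$, with
\begin{equation}
E^i=\sqrt2\,S^{0i},\quad B^i=\tfrac{1}{\sqrt2}\epsilon^{ijk}S^{jk},\quad
y_E^i=-\sqrt2\,\Omega^{0i},\quad y_B^i=\tfrac1{\sqrt2}\epsilon^{ijk}\Omega^{jk}.
\end{equation}
The first law and the Euler relation read
\begin{equation}\label{thermo}
{\rm d}s=\beta\,{\rm d}e-y\cdot{\rm d}q,\qquad \beta w=s+y\cdot q.
\end{equation}
By rotational invariance, $s$ depends on $e$ and on
\begin{equation}
I=(I_1,I_2,I_3)=\left(\tfrac12\bm E^2,\ \tfrac12\bm B^2,\ \bm E\cdot\bm B\right).
\end{equation}
We allow any smooth function $s(e,I)$. With $h_i=-\partial s/\partial I_i$,
\begin{equation}
y=hq,\qquad h=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},
\end{equation}
where $h$ acts on the labels $E,B$. We call an equilibrium \emph{aligned} if $\bm E\times\bm B=0$, and \emph{tilted} otherwise. The background of Ref.~\cite{Lu} is aligned.

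\subsection{Linearized equations}

Consider a homogeneous equilibrium at rest. Let $\bm v$ be the velocity perturbation, and let $Z=(\delta e,\delta q)$ be the perturbation of the local rest-frame densities. If $H$ is minus the Hessian of $s$ with respect to $(e,q)$, Eq.~\eqref{thermo} gives
\begin{equation}
HZ=(-\delta\beta,\delta y),\qquad \beta\,\delta p=(w,q)\cdot HZ.
\end{equation}

The equations of motion contain the components of $S^{\mu\nu}$ and $\Omega^{\mu\nu}$ in the frame of the background. Boosting back from the local rest frame, their perturbations are
\begin{equation}
\delta q-L(\bm v)q,\qquad Y=\delta y+L(\bm v)y,\qquad
L(\bm v)(\bm E,\bm B)\equiv(\bm v\times\bm B,-\bm v\times\bm E).
\end{equation}
The signs differ because $y_E^i$ is defined with a minus sign. The 34 linearized equations are
\begin{gather}
\partial_t\delta e+w\bm\nabla\cdot\bm v=0,\qquad
w\partial_t\bm v+\bm\nabla(\delta p+\Pi)+\bm\nabla\cdot\pi=0,\label{lin1}\\
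\partial_t[\delta q-L(\bm v)q]+q\,\bm\nabla\cdot\bm v+\bm\nabla\cdot(J_1+J_2+J_3,\ J_4)=0,\label{lin2}\\
(\tau_\Pi\partial_t+1)\Pi=-\zeta\bm\nabla\cdot\bm v,\qquad
(\tau_\pi\partial_t+1)\pi=-2\eta\,\mathcal P_2\bm\nabla\bm v,\label{lin3}\\
(\tau_a\partial_t+1)J_a=-\bar\chi_a\mathcal P_a\bm\nabla\bm Y_E\quad(a=1,2,3),\qquad
(\tau_4\partial_t+1)J_4=-\chi_4\bm\nabla\bm Y_B.\label{lin4}
\end{gather}
Here $J_a$ is the $3\times3$ flux matrix built from $\Sigma_a$, and $(\bar\chi_1,\bar\chi_2,\bar\chi_3)=(3\chi_1,2\chi_2,2\chi_3)$. The $\mathcal P_{1,2,3}$ project onto the trace, symmetric traceless, and antisymmetric parts of a matrix. Reference~\cite{Lu} omits the terms containing $L$. We keep them.

We look for solutions proportional to $e^{\lambda t+i\bm k\cdot\bm x}$, with $\bm k=k\bm n$ and $|\bm n|=1$. They exist at the roots of the determinant $P(\lambda,\bm k)$ of Eqs.~\eqref{lin1}--\eqref{lin4}. The equilibrium is \emph{stable} if ${\rm Re}\,\lambda<0$ for every root with real $\bm k\ne0$. It is \emph{causal} if every characteristic speed $c=\lim_{k\to\infty}i\lambda/k$ is real with $|c|\le1$. We show below that these two properties together exclude signals outside the light cone.

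Eliminating the dissipative currents introduces the functions
\begin{gather}
\tilde\nu=\frac{\zeta}{1+\tau_\Pi\lambda}+\frac{4\eta/3}{1+\tau_\pi\lambda},\qquad
\tilde\kappa_L=\frac{\chi_1}{1+\tau_1\lambda}+\frac{4\chi_2/3}{1+\tau_2\lambda},\notag\\
\tilde\kappa_T=\frac{\chi_2}{1+\tau_2\lambda}+\frac{\chi_3}{1+\tau_3\lambda},\qquad
\tilde\kappa_B=\frac{\chi_4}{1+\tau_4\lambda},
\end{gather}
and the $6\times6$ matrix
\begin{equation}
\tilde K={\rm diag}\big(\tilde\kappa_L\bm n\bm n^{\rm T}+\tilde\kappa_T(1-\bm n\bm n^{\rm T}),\ \tilde\kappa_B1_3\big).
\end{equation}
The transverse velocity obeys the closed equation
\begin{equation}\label{shear}
\left[w\lambda+\frac{\eta k^2}{1+\tau_\pi\lambda}\right]\bm v_\perp=0.
\end{equation}
It therefore contributes a separate factor to $P$, and we set $\bm v_\perp=0$ in the remaining block.

Define $r=\delta e/w$, $d=\delta q-rq$, and $\xi=(r,d)$. Let $\hat H$ be the matrix $H$ in these variables, so that $\xi\cdot\hat H\xi=Z\cdot HZ$ and $\hat H\xi=(\beta\delta p,\delta y)$. Energy conservation gives $v\equiv\bm n\cdot\bm v=i\lambda r/k$. The momentum and spin equations become
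\begin{gather*}
(w\lambda+k^2\tilde\nu)v+ik\,\delta p=0,\\
\lambda d-\lambda vL(\bm n)q+k^2\tilde K[\delta y+vL(\bm n)y]=0.
\end{gather*}
They are equivalent to $\mathcal M\xi=0$, with
\begin{equation}\label{M}
\mathcal M=\underbrace{\hat H+\lambda\begin{pmatrix}\beta(w\lambda/k^2+\tilde\nu)&0\\0&\tilde K^{-1}/k^2\end{pmatrix}}_{\mathcal M_0}
+\frac{i\lambda}{k}\begin{pmatrix}0&0\\b&0\end{pmatrix},\qquad
b=L(\bm n)y-\frac{\lambda}{k^2}\tilde K^{-1}L(\bm n)q.
\end{equation}
None of the pivots used in this elimination contains $L$. Hence $P=f\det\mathcal M$, where $f$ is a constant times a product of $k^{14}$, $\det\tilde K$, the squared bracket of Eq.~\eqref{shear}, and powers of the factors $1+\tau\lambda$. For real $k\neq0$, $f$ has no zeros with ${\rm Re}\,\lambda\ge0$.

We also need the structure of $\hat H$. Let $G$ be the quadratic form given by minus the Hessian of $s$ with respect to $(e,I)$. The chain rule gives
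\begin{gather}
\xi\cdot\hat H\xi=d\cdot hd+F(r,\sigma),\qquad
\sigma=(\bm E\cdot\bm d_E,\ \bm B\cdot\bm d_B,\ \bm B\cdot\bm d_E+\bm E\cdot\bm d_B),\label{HF}\\
F(r,\sigma)=G(wr,\sigma+2rI)+2r\textstyle\sum_ih_i\sigma_i+r^2\,y\cdot q.\label{F}
\end{gather}

\subsection{Mode analysis along an arbitrary direction}

Suppose that $\bm n$, $\bm E$, and $\bm B$ lie in one plane. Let $V$ be the two-dimensional space of vectors $\xi$ with $r=0$ and with $\bm d_E,\bm d_B$ normal to that plane. Since $\sigma=0$ on $V$, Eq.~\eqref{HF} shows that $\hat H$ has no matrix elements between $V$ and its orthogonal complement. The same is true of $\tilde K$. The cross products $L(\bm n)q$ and $L(\bm n)y$ are normal to the plane, so $b\in V$. The last term of Eq.~\eqref{M} thus lies in the off-diagonal block of a block-triangular matrix, and
\begin{equation}\label{det}
\det\mathcal M=\det\mathcal M_0.
\end{equation}
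For an aligned background, \emph{every} direction $\bm n$ is coplanar with $\bm E$ and $\bm B$. The polynomial $P$ is then the same with and without the $L$ terms, for all real $\bm k$ and hence for all complex $\bm k$. We assume an aligned background in the rest of this section.

\subsubsection{Stability}

Let $\hat H>0$, and take $\lambda\ne0$ with ${\rm Re}\,\lambda\ge0$. The functions $\tilde\nu$ and $1/\tilde\kappa_{L,T,B}$ then have positive real parts. For any $\xi\neq0$,
\begin{equation}
{\rm Re}\,\frac{\xi^\dagger\mathcal M_0\xi}{\lambda}
={\rm Re}\Big(\frac1\lambda\Big)\xi^\dagger\hat H\xi
+\beta\,{\rm Re}\Big(\frac{w\lambda}{k^2}+\tilde\nu\Big)|r|^2
+\frac{{\rm Re}\,d^\dagger\tilde K^{-1}d}{k^2}>0.
\end{equation}
Thus $\mathcal M_0$ is invertible. It is also invertible at $\lambda=0$, where it equals $\hat H$. All modes decay.

Conversely, if $\hat H$ is singular, $\lambda=0$ is a root for every $\bm k$. If $\hat H$ has a negative eigenvalue, follow the real symmetric matrix $\mathcal M_0$ along the positive $\lambda$ axis. It starts at $\hat H$ and is positive definite for large $\lambda$. Its lowest eigenvalue must cross zero, which gives a growing mode for every $\bm k\ne0$.

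Stability is therefore equivalent to $\hat H>0$, that is, to a negative definite Hessian of $s$. On $V$ this requires $h>0$, which generalizes the sign constraint of Ref.~\cite{Daher}.

\subsubsection{Causality}

Let $\nu$, $\kappa_{L,T,B}$, and $K$ be the limits of $\lambda\tilde\nu$, $\lambda\tilde\kappa_{L,T,B}$, and $\lambda\tilde K$ as $\lambda\to\infty$:
\begin{equation}
\nu=\frac{\zeta}{\tau_\Pi}+\frac{4\eta}{3\tau_\pi},\quad
\kappa_L=\frac{\chi_1}{\tau_1}+\frac{4\chi_2}{3\tau_2},\quad
\kappa_T=\frac{\chi_2}{\tau_2}+\frac{\chi_3}{\tau_3},\quad
\kappa_B=\frac{\chi_4}{\tau_4}.
\end{equation}
Put $\lambda=-ick$ and let $k\to\infty$. The nonzero characteristic speeds are the shear speeds $c^2=\eta/(w\tau_\pi)$ and the roots of $\det\mathcal M_\infty=0$, where
\begin{equation}\label{Minf}
\mathcal M_\infty(c)=\hat H+\begin{pmatrix}\beta(\nu-wc^2)&0\\c\,b&-c^2K^{-1}\end{pmatrix},\qquad
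b=L(\bm n)y+c^2K^{-1}L(\bm n)q.
\end{equation}
By Eq.~\eqref{det} we may drop $b$. For $\hat H>0$, the values of $c^2$ are then generalized eigenvalues of a pair of positive symmetric matrices, so they are real and positive. They are all at most one if and only if, for every $\xi$,
\begin{equation}
\xi\cdot\hat H\xi\le\beta(w-\nu)r^2+\frac{(\bm n\cdot\bm d_E)^2}{\kappa_L}+\frac{(\bm n\times\bm d_E)^2}{\kappa_T}+\frac{\bm d_B^2}{\kappa_B}.
\end{equation}
Only the two middle terms depend on $\bm n$. Their minimum over $\bm n$ is $\bm d_E^2/\kappa_E$, with $\kappa_E=\max(\kappa_L,\kappa_T)$. The inequality also forces $\nu<w$, so the shear speed is automatically subluminal. We obtain the first result.

\medskip\noindent\textbf{Result 1.} \emph{An aligned equilibrium is stable and causal, for all wave vectors and directions, if and only if}
\begin{equation}\label{main}
0<\hat H\le{\rm diag}\left(\beta(w-\nu),\ \kappa_E^{-1}1_3,\ \kappa_B^{-1}1_3\right).
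\end{equation}

By axial symmetry, Eq.~\eqref{main} splits into one $3\times3$ and one $2\times2$ condition. Its right-hand side increases with every relaxation time. The $rr$ entry of $\hat H$ is $\beta wc_v^2$, where $c_v$ is the adiabatic sound speed. Admissible relaxation times therefore exist exactly when $H>0$ and $c_v<1$.

\subsubsection{Moving backgrounds}

Assume Eq.~\eqref{main}. To locate the roots of $P$ we may remove the $L$ terms. Multiply the energy and spin equations by $H$, the momentum equation by $\beta$, and the relaxation equations by $\beta/\zeta$, $\beta/(2\eta)$, $1/\bar\chi_a$, and $1/\chi_4$, respectively. The system becomes
\begin{equation}\label{sym}
A^0\partial_t\Psi+\bm A\cdot\bm\nabla\Psi+\Gamma\Psi=0,
\end{equation}
with real symmetric matrices, $A^0>0$, and $\Gamma\ge0$. Since its characteristic speeds are at most one, $\bm n\cdot\bm A\le A^0$ for every unit vector $\bm n$. For a mode with complex $\bm k$,
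\[
{\rm Re}\,\lambda\ \Psi^\dagger A^0\Psi=\Psi^\dagger({\rm Im}\,\bm k\cdot\bm A-\Gamma)\Psi .
\]
Every root of $P$ thus obeys the covariant bound of Refs.~\cite{Heller,Gavassino},
\begin{equation}\label{cov}
{\rm Re}\,\lambda\le|{\rm Im}\,\bm k|.
\end{equation}

Now take a mode with real wave vector $\bm k'\neq0$ in a frame moving with speed $V_0<1$ and Lorentz factor $\gamma_0$. In the rest frame it has ${\rm Re}\,\lambda=\gamma_0{\rm Re}\,\lambda'$ and $|{\rm Im}\,\bm k|=\gamma_0V_0|{\rm Re}\,\lambda'|$. Equation~\eqref{cov} excludes ${\rm Re}\,\lambda'>0$. If ${\rm Re}\,\lambda'=0$, then $\bm k$ is real and $\lambda$ is imaginary. Rest-frame stability forces $\bm k=0$, where the roots are $0$ and the values $-1/\tau$. Then $\lambda=0$, contradicting $\bm k'\ne0$. \emph{Equation~\eqref{main} therefore implies stability in every Lorentz frame.}

Finally, the leading part of $P$ does not vanish on timelike covectors, and ${\rm Re}\,\lambda$ is bounded above for real $\bm k$. By G\aa rding's theorem, such a differential operator has a fundamental solution supported in the forward light cone (Theorem 12.5.1 of Ref.~\cite{Hormander}). Acting on it with the adjugate of the full matrix, $L$ terms included, gives a retarded Green function of Eqs.~\eqref{lin1}--\eqref{lin4} with the same property.

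\subsection{Linear spin equation of state}

Reference~\cite{Lu} takes $\omega^{0i}=\chi_bS^{0i}$ and $\omega^{ij}=\chi_sS^{ij}$ with constant $\chi_b$ and $\chi_s$. In the local rest frame this means $\mu\equiv Ty=Dq$, with $D={\rm diag}(D_E,D_B)={\rm diag}(-\chi_b,\chi_s)$. The first law integrates to
\begin{equation}\label{lineos}
s=s_0\big(e-\tfrac12q\cdot Dq\big).
\end{equation}
With $\chi_c=(\partial p/\partial e)_q=-T^2s\,s_0''$, it follows that
\begin{equation}
\delta\beta=-\frac{\chi_c}{T^2s}(\delta e-\mu\cdot\delta q),\qquad
\delta p=\chi_c\,\delta e+(1-\chi_c)\,\mu\cdot\delta q.
\end{equation}
The coefficients $\chi_T,\mathcal A,\mathcal B,\mathcal C,\mathcal D$ of Ref.~\cite{Lu} are thus not independent parameters. Using $w=Ts+\mu\cdot q$,
\begin{equation}\label{Hlin}
T\,\xi\cdot\hat H\xi=\frac{\chi_c}{Ts}(Ts\,r-\mu\cdot d)^2+(d+rq)\cdot D(d+rq).
\end{equation}
Hence $\hat H>0$ exactly when $\chi_c>0$ and $\chi_b<0<\chi_s$.

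Define the spin wave speeds of the unpolarized fluid,
\begin{equation}
c_{L,T}^2=\beta\kappa_{L,T}D_E,\qquad c_B^2=\beta\kappa_BD_B,\qquad c_E=\max(c_L,c_T).
\end{equation}
Let $\Delta_0=(1-\chi_c)Ts-\nu$ and $N={\rm diag}\big(D_E(c_E^{-2}-1),\,D_B(c_B^{-2}-1)\big)$. The upper bound in Eq.~\eqref{main} reads
\begin{equation}
\begin{pmatrix}\Delta_0&-(1-\chi_c)\mu^{\rm T}\\-(1-\chi_c)\mu&N-\dfrac{\chi_c}{Ts}\mu\mu^{\rm T}\end{pmatrix}\ge0.
\end{equation}
Take $S^{0z}$ and $S^{xy}$ both nonzero. From $\Delta_0\geq0$ we get $\chi_c<1$. The off-diagonal block is then nonzero, so $\Delta_0>0$. The Schur complement gives $N\ge m\,\mu\mu^{\rm T}$, with $m=\chi_c/(Ts)+(1-\chi_c)^2/\Delta_0$. This is equivalent to $N>0$ and $\mu\cdot N^{-1}\mu\le1/m$. The complete set of stability and causality conditions is therefore
\begin{gather}
\chi_b<0<\chi_s,\qquad 0<\chi_c<1-\frac{\nu}{Ts},\qquad c_E<1,\qquad c_B<1,\notag\\
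\frac{2|\chi_b|\,c_E^2}{1-c_E^2}\,(S^{0z})^2+\frac{2\chi_s\,c_B^2}{1-c_B^2}\,(S^{xy})^2
\ \le\ Ts\,\frac{(1-\chi_c)Ts-\nu}{(1-\chi_c)Ts-\chi_c\nu}.\label{ellipse}
\end{gather}
At fixed temperature and transport coefficients, the allowed spin densities fill an ellipse. These conditions replace the cubic and quartic root formulas of Ref.~\cite{Lu}, and they exclude instabilities at intermediate wavelengths.

\section{Linear mode analysis for tilted spin density backgrounds}\label{sec3}

For a tilted background, Eq.~\eqref{det} can fail when $\bm n$ leaves the plane of $\bm E$ and $\bm B$. The velocity drives a spin current through $b$, this current changes the pressure, and the momentum equation has no reciprocal term. We show that this feedback makes the characteristic speeds complex. The algebraic mechanism is the unfolding of a double eigenvalue by a nonsymmetric perturbation, whose general theory is given in Ref.~\cite{Kirillov}.

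\subsection{Mode analysis near the polarization axis}

Fix $\bm n=\hat{\bm z}$ and $e$, and consider the homogeneous equilibria
\begin{equation}\label{tilt}
\bm E=E_\parallel\bm n+\varepsilon\bm E_\perp,\qquad \bm B=B_\parallel\bm n+\varepsilon\bm B_\perp,
\end{equation}
where $\bm E_\perp,\bm B_\perp$ are orthogonal to $\bm n$. Assume $h>0$ at $\varepsilon=0$. Write $q_\parallel=(E_\parallel,B_\parallel)$, $\kappa_\parallel={\rm diag}(\kappa_L,\kappa_B)$, and $\kappa_\perp={\rm diag}(\kappa_T,\kappa_B)$.

At $\varepsilon=0$ we have $b=0$, and $\mathcal M_\infty$ splits into two blocks. The scalar block acts on $r$ and $d_\parallel=(d_E^z,d_B^z)$. The transverse block is $(h-c^2\kappa_\perp^{-1})\otimes1_2$. It has two doublets, whose speeds $c_*,c_{**}>0$ we assume distinct. The first consists of the vectors $d=(\phi_E\bm t,\phi_B\bm t)$ with $\bm t\perp\bm n$, where
\begin{equation}
h\phi=c_*^2\kappa_\perp^{-1}\phi,\qquad\phi\cdot\kappa_\perp^{-1}\phi=1.
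\end{equation}

For two-component vectors set $\phi\circ\rho=(\phi_E\rho_E,\ \phi_B\rho_B,\ \phi_B\rho_E+\phi_E\rho_B)$. At $\varepsilon\ne0$, a combination of the scalar block and this doublet has
\begin{equation}
\sigma=q_\parallel\circ d_\parallel+\varepsilon\,\phi\circ\rho(\bm t),\qquad\rho(\bm t)=(\bm E_\perp\cdot\bm t,\ \bm B_\perp\cdot\bm t).
\end{equation}
The symmetric couplings are thus contained in the quadratic form
\begin{equation}\label{Q}
Q(r,d_\parallel,\rho)=F(r,\,q_\parallel\circ d_\parallel+\phi\circ\rho)+d_\parallel\cdot(h-c_*^2\kappa_\parallel^{-1})d_\parallel+\beta(\nu-wc_*^2)r^2,
\end{equation}
with coefficients evaluated at $\varepsilon=0$. Assume that $c_*$ is not a speed of the scalar block. Then $Q$ has a unique stationary point in $(r,d_\parallel)$ for each $\rho$. Its coordinate $r$ and its value define a vector $\psi$ and a symmetric $2\times2$ matrix $R$:
\begin{equation}
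r=\psi\cdot\rho,\qquad Q=\rho\cdot R\rho .
\end{equation}

The vector $b$ is transverse and of order $\varepsilon$. At $c=c_*$, use $c_*^2\kappa_\perp^{-1}\phi=h\phi$ and $y=hq$. To leading order, the projection of $b$ on the doublet is
\begin{align}
&\varepsilon\,\bm t\cdot\bm n\times\big[(h\phi)_E\bm B_\perp-(h\phi)_B\bm E_\perp+\phi_E(h_3\bm E_\perp+h_2\bm B_\perp)-\phi_B(h_1\bm E_\perp+h_3\bm B_\perp)\big]\notag\\
&\qquad=\varepsilon\,(h_1+h_2)\ \bm t\cdot\bm n\times(\phi_E\bm B_\perp-\phi_B\bm E_\perp).\label{bproj}
\end{align}
The prefactor $h_1+h_2$ is positive. The same condition $h>0$ that stability requires thus prevents this coupling from canceling.

Let $\psi^\perp=(-\psi_B,\psi_E)$, and choose the tilt as
\begin{equation}
\bm E_\perp=\phi_E\bm X_1-\psi_B\bm X_2,\qquad\bm B_\perp=\phi_B\bm X_1+\psi_E\bm X_2,
\end{equation}
with transverse vectors $\bm X_1,\bm X_2$. Then
\begin{gather*}
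\rho(\bm t)=\phi\,(\bm X_1\cdot\bm t)+\psi^\perp(\bm X_2\cdot\bm t),\qquad
\psi\cdot\rho(\bm t)=(\phi\cdot\psi)\,\bm X_1\cdot\bm t,\\
\phi_E\bm B_\perp-\phi_B\bm E_\perp=(\phi\cdot\psi)\bm X_2.
\end{gather*}

Put $c^2=c_*^2+\varepsilon^2a$ with bounded complex $a$. The scalar block and the other doublet are invertible and can be eliminated. Scalar--doublet elements are $O(\varepsilon)$, and elements between the two doublets are $O(\varepsilon^2)$, so the other doublet contributes only at order $\varepsilon^4$. The scalar rows impose stationarity of $Q$, and hence $r=\varepsilon\,\psi\cdot\rho(\bm t)$ at leading order. The remaining two rows become $\varepsilon^2[\mathsf A-a+O(\varepsilon)]\bm t=0$, with
\begin{gather}
\mathsf A=a_0+R_{11}\bm X_1\bm X_1^{\rm T}+R_{12}(\bm X_1\bm X_2^{\rm T}+\bm X_2\bm X_1^{\rm T})+R_{22}\bm X_2\bm X_2^{\rm T}+\gamma\,(\bm n\times\bm X_2)\bm X_1^{\rm T},\\
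R_{11}=\phi\cdot R\phi,\quad R_{12}=\phi\cdot R\psi^\perp,\quad R_{22}=\psi^\perp\!\cdot R\psi^\perp,\quad
\gamma=c_*(h_1+h_2)(\phi\cdot\psi)^2.\notag
\end{gather}
The real number $a_0$ comes from the $O(\varepsilon^2)$ change of $h$ and $\kappa_\perp$. The remainder is analytic in $a$. By Rouch\'e's theorem, each eigenvalue of $\mathsf A$ is the limit of exact roots $a$ as $\varepsilon\to0$.

The discriminant of a real $2\times2$ matrix is
\[
|\mathsf A_{11}-\mathsf A_{22}+i(\mathsf A_{12}+\mathsf A_{21})|^2-(\mathsf A_{21}-\mathsf A_{12})^2.
\]
Take $\bm X_1=(1,0)$ and $\bm X_2=({\rm Re}\,X,{\rm Im}\,X)$ for a complex number $X$. The discriminant of $\mathsf A$ is then
\begin{equation}\label{disc}
\left|R_{22}X^2+(2R_{12}+i\gamma)X+R_{11}\right|^2-\gamma^2({\rm Re}\,X)^2.
\end{equation}
Suppose that
\begin{equation}\label{nondeg}
(\phi\cdot\psi)\,R_{12}\,R_{22}\ne0.
\end{equation}
The two roots of the quadratic in Eq.~\eqref{disc} have a sum with real part $-2R_{12}/R_{22}\ne0$. Choose for $X$ a root with ${\rm Re}\,X\ne0$. The discriminant is negative, and the eigenvalues of $\mathsf A$ have imaginary parts $\pm\frac12\gamma\,{\rm Re}\,X$. The speeds therefore form a complex conjugate pair. Since $\lambda/k\to-ic$, one mode has
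\begin{equation}\label{growth}
\lim_{k\to\infty}\frac{{\rm Re}\,\lambda}{k}=\frac{\varepsilon^2}{4}(h_1+h_2)(\phi\cdot\psi)^2\,|{\rm Re}\,X|+o(\varepsilon^2)>0.
\end{equation}
Appendix~\ref{appA} shows that the assumptions made above are generic. This gives the second result.

\medskip\noindent\textbf{Result 2.} \emph{Fix an aligned state, the first derivatives of $s$ there, and the transport coefficients, with $h>0$, $\kappa_L\ne\kappa_T$, and $c_*\ne c_{**}$. For all second derivatives $G$ outside a nowhere dense set of measure zero, there are tilted equilibria arbitrarily close to this state that have modes with ${\rm Re}\,\lambda$ growing linearly in $k$.}
\medskip

The growth rate is unbounded, so the linearized initial-value problem is ill posed in the sense of Hadamard. The aligned state may satisfy Eq.~\eqref{main} strictly. Its tilted neighbors then satisfy it too, and without the $L$ terms they would appear stable and causal.

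\subsection{Weakly polarized backgrounds}

An explicit example is obtained by adding one quartic, parity-even term to Eq.~\eqref{lineos}:
\begin{equation}\label{geos}
s=s_0\big(e-\tfrac12q\cdot Dq-\tfrac12g\,(\bm E\cdot\bm B)^2\big).
\end{equation}
At $q=0$, assume $D>0$ and $0<\chi_c<1$. Assume also that $c_T$ differs from $c_L$, from $c_B$, and from $c_\infty=(\chi_c+\nu/w)^{1/2}$. Appendix~\ref{appB} shows that Eq.~\eqref{nondeg} holds for all sufficiently small nonzero $E_\parallel$ and $B_\parallel$, provided that
\begin{equation}\label{gstar}
g\ne0,\qquad g\ne g_*\equiv\frac{\chi_c\,c_T^2(c_T^2-c_B^2)}{\beta s(1-\chi_c)\kappa_T\kappa_B}.
\end{equation}
\emph{Every neighborhood of the unpolarized state then contains unstable equilibria.} This holds however small $g$ is and however long the relaxation times are. The nonlinear equations are not hyperbolic in any such neighborhood.

The linear equation of state, $g=0$, is one of the exceptional cases. It has a weaker defect. Appendix~\ref{appC} shows that, at every tilted equilibrium with $c_T\ne c_L,c_B$, the characteristic matrix has a Jordan block for some directions. The equations are then not strongly hyperbolic.

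\subsection{Restoring the reciprocal couplings}

The instability belongs to the constitutive relations, and not to tilted polarization as such. The ideal spin tensor $u^\alpha S^{\mu\nu}$ lacks terms orthogonal to $u^\alpha$ that kinetic theory produces \cite{FH}. In the divergence-type fluid of Ref.~\cite{Abboud}, the ten ideal currents $\mathcal N^\alpha=(T^{\alpha\nu},\Sigma^{\alpha\mu\nu})$ derive from a generating function of their conjugate potentials $\theta=(-\beta u_\nu,\Omega_{\mu\nu})$. The matrices $U^\alpha=\partial\mathcal N^\alpha/\partial\theta$ are then symmetric. For the kinetic generating function, it is proved there that $m_\alpha U^\alpha>0$ for every future-directed timelike or null $m_\alpha$, wherever the defining integrals converge.

Dissipation can be added by the construction of Geroch \cite{Geroch}, with no matching conditions imposed, as in Ref.~\cite{NSS}. Let $\mathcal J$ collect the 10 components of a symmetric correction to $T^{\mu\nu}$ and the 24 components of a correction to $\Sigma^{\alpha\mu\nu}$. The full currents are $\mathcal N^\alpha+C^\alpha\mathcal J$, with constant matrices $C^\alpha$. Take
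\begin{equation}\label{cure}
U^\alpha\partial_\alpha\theta+C^\alpha\partial_\alpha\mathcal J=0,\qquad
\Gamma\,(\tau u^\alpha\partial_\alpha+1)\mathcal J+(C^\alpha)^{\rm T}\partial_\alpha\theta=0.
\end{equation}
Here $\Gamma(\theta)$ is a covariant, positive symmetric matrix, built for instance from the positive metric $2u^\mu u^\nu-g^{\mu\nu}$.

The principal matrix of Eq.~\eqref{cure} is symmetric and independent of $\mathcal J$. By the Schur complement, it is positive on a future-directed null covector $m_\alpha$ exactly when
\begin{equation}\label{curecond}
\tau\,(m\cdot u)\,(m\cdot U)>(m\cdot C)\,\Gamma^{-1}(m\cdot C)^{\rm T}.
\end{equation}
If this holds for all such $m_\alpha$, linearity extends the positivity to all future-directed timelike covectors. The nonlinear system is then symmetric hyperbolic and causal, for any size of $\mathcal J$. On any compact set of states, Eq.~\eqref{curecond} holds for large enough $\tau$. The linearization about a homogeneous equilibrium has the form \eqref{sym}, so Eq.~\eqref{cov} excludes growing modes in every frame and at any tilt. This theory has different ideal currents from that of Sec.~\ref{sec2}, and we do not claim an exact nonlinear entropy law for it.

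\section{Summary and conclusions}\label{sec4}

We have analyzed minimal causal spin hydrodynamics around polarized equilibria, keeping the boost terms that covariance requires. For aligned backgrounds these terms drop out of the dispersion relations. Stability and causality are then equivalent to Eq.~\eqref{main}, for all wave vectors and directions, and the same inequality gives stability in every Lorentz frame. This completes the asymptotic analysis of Ref.~\cite{Lu}. For the equation of state used there, the conditions take the closed form \eqref{ellipse}.

For tilted backgrounds the boost terms feed back on the flow. For a generic equation of state they produce growth proportional to $k$, arbitrarily close to states that satisfy Eq.~\eqref{main}. Tests on unpolarized or aligned states therefore cannot establish that this theory is well posed. Ideal currents of divergence type supply the missing reciprocal couplings and remove the instability.

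Result 1 assumes that the susceptibilities derive from an entropy function. It concerns the mode spectrum and the support of the Green function, and it does not assert strong hyperbolicity. Result 2 shows that unstable tilted states exist, but does not classify all of them. Charge diffusion, rotating backgrounds, and spin-orbit exchange lie outside the present analysis.

\appendix

\section{Genericity of Eq.~\eqref{nondeg}}\label{appA}

At least one doublet has $\phi_E\ne0$, and we choose it. Since $c_*\ne c_{**}$,
\[
h-c_*^2\kappa_\perp^{-1}=m_0\,\phi^\perp\phi^{\perp{\rm T}},\qquad\phi^\perp=(-\phi_B,\phi_E),\qquad m_0\ne0 .
\]
It follows that
\begin{equation}
\det(h-c_*^2\kappa_\parallel^{-1})=m_0\,c_*^2\,\phi_E^2\,(\kappa_T^{-1}-\kappa_L^{-1})\ne0.
\end{equation}
At fixed first derivatives of $s$, Eq.~\eqref{F} is an affine bijection between $G$ and $F$. The determinant of the scalar block is a polynomial in the entries of $F$, and the left-hand side of Eq.~\eqref{nondeg} is a rational function of them. It suffices to find one $F$, physical or not, for which both are nonzero.

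Take $F=[1-\beta(\nu-wc_*^2)]r^2+\epsilon F_1$ with small $\epsilon$. The scalar block is invertible. Writing $F_1$ as a bilinear form,
\begin{align*}
\rho\cdot R\rho&=\epsilon F_1\big((0,\phi\circ\rho),(0,\phi\circ\rho)\big)+O(\epsilon^2),\\
\psi\cdot\rho&=-\epsilon F_1\big((1,0),(0,\phi\circ\rho)\big)+O(\epsilon^2).
\end{align*}
The map $\rho\mapsto\phi\circ\rho$ is injective, so the leading terms of $R$ and $\psi$ can be prescribed freely. Choosing $\psi\simeq\epsilon\phi$ and $R\simeq\epsilon(\phi+\phi^\perp)(\phi+\phi^\perp)^{\rm T}$ satisfies Eq.~\eqref{nondeg}.

The exceptional $G$ therefore lie in the zero set of a nonzero polynomial, which is nowhere dense and has measure zero. If $E_\parallel B_\parallel\ne0$, parity places no restriction on $G$ at the given state.

\section{Derivation of Eq.~\eqref{gstar}}\label{appB}

For Eq.~\eqref{geos}, $h_1=\beta D_E$, $h_2=\beta D_B$, and $h_3=\beta gI_3$. Keep the notation $\chi_c=-T^2s\,s_0''$ and $\mu=Ty$, and let $\sigma_W=T\sum_ih_i\sigma_i$. Equation~\eqref{F} gives
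\begin{equation}\label{Fg}
TF=\frac{\chi_c}{Ts}(Ts\,r-\sigma_W)^2+g(\sigma_3+2rI_3)^2+2r\sigma_W+r^2\mu\cdot q.
\end{equation}

Choose the doublet with $c_*\to c_T$ as $q_\parallel\to0$. At $q_\parallel=0$ the scalar block is invertible, because $c_T\ne c_L,c_B,c_\infty$. There $\phi=(\sqrt{\kappa_T},0)$ and $d_\parallel=0$, and stationarity of Eq.~\eqref{Q} gives
\begin{equation}
\psi=(\psi_E,0),\qquad\psi_E=\frac{(1-\chi_c)D_E\sqrt{\kappa_T}}{w(c_T^2-c_\infty^2)},\qquad R_{22}=\beta g\kappa_T\psi_E^2.
\end{equation}
For $g\ne0$, both $\phi\cdot\psi$ and $R_{22}$ are nonzero, and they remain so for small $q_\parallel$.

We compute $R_{12}$ exactly. For $\rho=\psi^\perp$ the stationary point has $r=0$. Let $\sigma=q_\parallel\circ d_\parallel+\phi\circ\psi^\perp$ at that point. Stationarity in $r$ gives
\begin{equation}
(1-\chi_c)\sigma_W+2gI_3\sigma_3=0.
\end{equation}
Stationarity also implies that $R_{12}$ is the bilinear form $F$ evaluated on $(0,\phi\circ\phi)$ and $(0,\sigma)$. The first of these vectors has $(\phi\circ\phi)_W=T\phi\cdot h\phi=Tc_*^2$ and $(\phi\circ\phi)_3=2\phi_E\phi_B$.

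Next, the off-diagonal entry of the identity
\[
h-c_{**}^2\kappa_\perp^{-1}=(c_*^2-c_{**}^2)\,\kappa_\perp^{-1}\phi\phi^{\rm T}\kappa_\perp^{-1}
\]
gives $\phi_E\phi_B=h_3\kappa_T\kappa_B/(c_*^2-c_{**}^2)$. Substituting in Eq.~\eqref{Fg},
\begin{equation}
R_{12}=2\beta gE_\parallel B_\parallel\,\sigma_3\left[\frac{\beta g\kappa_T\kappa_B}{c_*^2-c_{**}^2}-\frac{\chi_c\,c_*^2}{s(1-\chi_c)}\right].
\end{equation}
As $q_\parallel\to0$, we have $\sigma_3\to\sqrt{\kappa_T}\,\psi_E\ne0$, and the bracket has a nonzero limit unless $g=g_*$. This proves the claim.

\section{Tilted backgrounds with a linear spin equation of state}\label{appC}

Assume $D>0$, $0<\chi_c<1$, and $c_T\ne c_L,c_B$. By Eq.~\eqref{Hlin}, the first row of $T\mathcal M_\infty\xi=0$ is
\[
\Delta_c\,r+(1-\chi_c)\,\mu\cdot d=0,\qquad\Delta_c=\chi_cTs+\mu\cdot q+\nu-wc^2.
\]
Use it to remove $\mu\cdot d$ from the other rows. They become
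\[
(D-Tc^2K^{-1})d+\ell\,r=0,\qquad\ell=\alpha_c\mu+cTb,\qquad
\alpha_c=1-\chi_c-\frac{\chi_c\Delta_c}{Ts(1-\chi_c)}.
\]
The determinant is proportional to
\begin{equation}\label{detC}
\det(D-Tc^2K^{-1})\left[\Delta_c-(1-\chi_c)\,\mu\cdot(D-Tc^2K^{-1})^{-1}\ell\right].
\end{equation}
The first factor has a double zero at $c=c_T$. At this speed the transverse electriclike part of $\ell$ is
\[
\bm\ell_\perp=\alpha_{c_T}D_E\big[\bm E-(\bm n\cdot\bm E)\bm n\big]+c_T(D_E+D_B)\,\bm n\times\bm B .
\]
The bracket in Eq.~\eqref{detC} has at most a simple pole there, with residue proportional to
\begin{equation}
\bm E\cdot\bm\ell_\perp=\alpha_{c_T}D_E\,(\bm n\times\bm E)^2+c_T(D_E+D_B)\,\bm n\cdot(\bm B\times\bm E).
\end{equation}

For a tilted background, this function on the unit sphere vanishes at $\bm n=\bm E/|\bm E|$ with nonzero gradient. It therefore vanishes along a curve through that point. At nearby points of the curve, $\bm n\times\bm E\ne0$ and $\bm\ell_\perp\ne0$, and $c_T$ is at least a double root.

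At such a point the transverse electriclike rows give $\bm\ell_\perp r=0$, so $r=0$. The other spin rows then give $\bm n\cdot\bm d_E=0$ and $\bm d_B=0$, and the first row gives $\bm E\cdot\bm d_E=0$. The kernel is one dimensional, so the characteristic matrix is not diagonalizable.

\end{document}
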